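\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=400pt,textheight=640pt]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand\cA{{\mathcal{A}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cS{{\mathcal{S}}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Cl{\operatorname{Cl}}

\begin{document}
\title{On threefold Fujita invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

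\begin{abstract}
We determine the set of Fujita invariants of nef and big divisors on uniruled smooth projective threefolds.
In the toric case, we determine the Fine spectrum of lattice $3$-polytopes and, for every $d\ge 3$, the part of the Fine spectrum of lattice $d$-polytopes lying above $d-2$.
\end{abstract}

\maketitle

\section{introduction}
A basic invariant of a nef and big divisor $L$ on a smooth projective variety $Y$ is the {\it Fujita invariant}
$$a(Y,L):=\min\{t\in\bR \mid K_Y+tL \text{ is pseudo-effective}\}.$$
It is positive exactly when $Y$ is uniruled. Its negative is the Kodaira energy, by which Fujita organized the classification of polarized varieties (see \cite{Fuj92}).

The same number appears in arithmetic. In the conjecture of Batyrev and Manin \cite{BM90}, it is the exponent in the growth of the number of rational points of bounded $L$-height. From both points of view one would like to know which numbers occur. Put
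$$\cA_n:=\{a(Y,L)\mid \dim Y=n,\ L \text{ is a nef and big integral divisor}\}\cap(0,\infty).$$
It is classical that $\cA_1=\{\frac 2\ell\}_{\ell\ge1}$ and $\cA_2=\{\frac 2\ell,\frac 3\ell\}_{\ell\ge1}$.

\begin{prob}\label{problem}
Determine $\cA_3$.
\end{prob}

Batyrev \cite{Bat92} proved the rationality of the invariant for polarized threefolds. Fujita's spectrum conjecture says that only finitely many values exceed a given positive number. It was proved for polarized threefolds by Fujita \cite{Fuj96}, and in all dimensions by Di Cerbo \cite{DC17} and by Han and Li \cite{HL20}. Explicit results concern large values. Those above $1$ belong to adjunction theory (see \cite{CF93, San96, And13}), and Fujita \cite{Fuj97} studied polarized threefolds with invariant above $\frac12$.

In this article we solve Problem \ref{problem}. We write $\langle q,r\rangle:=\{jq+kr\mid j,k\in\bZ_{\ge0}\}$ and $\cN:=\{\frac3\ell,\frac4\ell\}_{\ell\ge1}$. For a finite set $R$ of positive integers, put
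$$\Sigma(q;R):=\Big\{\frac q\ell\ \Big|\ \ell>0 \text{ and } \ell\in\langle q,r\rangle \text{ for every } r\in R\Big\}.$$

\begin{thm}\label{main}
The set $\cA_3$ is the union of $\cN$ and the following thirteen sets:
\begin{gather*}
\Sigma(5;2),\quad \Sigma(6;5),\quad \Sigma(7;2,3),\quad \Sigma(8;3,5),\quad \Sigma(9;4,5),\quad \Sigma(9;2,5,7),\\
\Sigma(11;2,3,5),\quad \Sigma(11;2,5,7),\quad \Sigma(11;3,4,7),\\
\Sigma(13;3,4,5),\quad \Sigma(13;2,3,5,7),\quad \Sigma(17;2,3,5,7),\quad \Sigma(19;3,4,5,7).
\end{gather*}
\end{thm}

For instance, the values above $1$ are $4,3,\frac52,2,\frac32,\frac43,\frac54,\frac65,\frac76$, and those in $(\frac12,1)$ are
$$\tfrac56,\tfrac45,\tfrac79,\tfrac34,\tfrac{11}{15},\tfrac57,\tfrac7{10},\tfrac23,\tfrac9{14},\tfrac58,\tfrac35,\tfrac7{12},\tfrac47,\tfrac59,\tfrac{11}{20},\tfrac6{11},\tfrac7{13},\tfrac8{15},\tfrac{11}{21},\tfrac{13}{25}.$$

The toric case is a question about polytopes. The {\it Fine $\bQ$-codegree} $\mu^F(\Pi)$ of a $d$-dimensional lattice polytope $\Pi\subset\bR^d$ is the reciprocal of the largest $s$ for which some $x\in\bR^d$ satisfies
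$$v\cdot x\ge s+\min_{y\in\Pi}v\cdot y\quad\text{for all } v\in\bZ^d\setminus\{0\}.$$
It is Batyrev's minimal multiplier \cite{Bat23}. The set $\cS^F_d$ of its values is the {\it Fine spectrum}. Garz\'on Mora and Haase \cite{GH26} gave a partial description of $\cS^F_3$ and found the elements of $\cS^F_d$ that are at least $d-1$. They left open which value comes next.

\begin{thm}\label{fine} The following hold.
\begin{enumerate}
\item The set $\cS^F_3$ is the union of $\cN$, $\Sigma(5;2)$, $\Sigma(7;2,3)$, $\Sigma(11;2,3,5)$, $\Sigma(13;3,4,5)$, $\Sigma(17;2,3,5,7)$ and $\Sigma(19;3,4,5,7)$.
\item For every $d\ge3$,
$$\cS^F_d\cap(d-2,\infty)=\{d+1,\ d,\ d-\tfrac12,\ d-1,\ d-\tfrac32,\ d-\tfrac53,\ d-\tfrac74,\ d-\tfrac{11}6\}.$$
\end{enumerate}
\end{thm}

Let us outline the argument. As in \cite{Bat92, Fuj96}, the minimal model program leads from $(Y,L)$ to a Mori fiber space $X$. Unless $a(Y,L)\in\cN$, this is a {\it $\bQ$-Fano threefold}, that is, a $\bQ$-factorial terminal Fano threefold of Picard number one. A covering argument allows us to assume that $\Cl(X)=\bZ A$ with $A$ ample. Then $-K_X\sim qA$, the image of $L$ is linearly equivalent to $\ell A$, and $a(Y,L)=\frac q\ell$.

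The point is to decide which $\ell$ come from a nef divisor on a smooth model. We test $L$ against a divisor of discrepancy $\frac1r$ over a point of index $r$. An inequality and a congruence then combine to give $\ell\in\langle q,r\rangle$. On suitable weighted hypersurfaces these conditions are also sufficient.

We rely on the following two results on $\bQ$-Fano threefolds.

\begin{thm}[{\cite{Suz04}, \cite[Theorem 1.4, Proposition 3.6]{Prok10}}]\label{largeq}
Let $X$ be a $\bQ$-Fano threefold with $\Cl(X)=\bZ A$ and $-K_X\sim qA$, $q>0$. Then $q\in\{1,\ldots,9,11,13,17,19\}$. If $q\ge9$, the indices of the points in the basket of $X$ are as follows:
$$\begin{array}{c|l}
q&\text{indices}\\ \hline
9&(2,4,5)\text{ or }(2,2,2,5,7)\\
11&(2,3,5),\ (2,5,7)\text{ or }(2,2,3,4,7)\\
13&(3,4,5)\text{ or }(2,3,3,5,7)\\
17&(2,3,5,7)\\
19&(3,4,5,7)
\end{array}$$
\end{thm}

\begin{thm}[\cite{LL25}]\label{KM}
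Every $\bQ$-Fano threefold satisfies $c_1(X)^3<3\,c_1(X)c_2(X)$.
\end{thm}

Let $\cA_{3,q}$ be the set of elements of $\cA_3$ whose numerator in lowest terms is $q$. We shall see that
$$\cA_3=\cN\cup\bigcup_{q\in\{5,6,7,8,9,11,13,17,19\}}\cA_{3,q}.\eqno{\dagger_1}$$
For $q\ge9$, Theorem \ref{largeq} supplies the indices. For $5\le q\le8$ we need no classification of $\bQ$-Fano threefolds. Each denominator to be excluded allows so few indices that the Riemann--Roch formula and Theorem \ref{KM} give a contradiction.

Section 2 contains the reductions and the numerical identities. In section 3 we construct all the values in Theorem \ref{main}. The numerators $5,6$ and $7,8$ are treated in sections 4 and 5, and toric varieties in section 6. In section 7 we assemble the proofs and pose two questions.

\section{Notations and Conventions.}
All varieties are defined over $\bC$. For a resolution $p\colon W\to X$ of a $\bQ$-Gorenstein variety, we put $K_{W/X}:=K_W-p^*K_X$. The index of a point $P\in X$ is the Cartier index of $K_X$ at $P$.

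We begin with a standard application of the minimal model program, in the form that we need.

\begin{prop}\label{mmp}
Let $L$ be a nef and big divisor on a smooth projective variety $Y$ with $a:=a(Y,L)>0$. Suppose that $\dim Y=3$ or that $Y$ is toric. Then there are a birational contraction $Y\dashrightarrow X$ onto a $\bQ$-factorial terminal variety and a Mori fiber space $X\to Z$, both toric if $Y$ is, with the following properties.
\begin{enumerate}
\item The divisor $K_X+aL_X$ is numerically trivial over $Z$, where $L_X$ is the image of $L$.
\item Let $p\colon W\to X$, $g\colon W\to Y$ be any common resolution, and put $G:=p^*L_X-g^*L$. Then
\begin{equation}\label{canon}
0\le aG\le K_{W/X}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Delta\sim_\bR aL$ with $(Y,\Delta)$ klt. By \cite{BCHM10}, some $(K_Y+\Delta)$-MMP ends with a minimal model $X_1$. On a common resolution $p\colon W\to X_1$, $g\colon W\to Y$, write
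$$g^*(K_Y+aL)=p^*(K_{X_1}+aL_{X_1})+E_1.$$
Here $E_1\ge0$, and its support contains every divisor contracted by $Y\dashrightarrow X_1$. The negativity lemma gives $G_1:=p^*L_{X_1}-g^*L\ge0$. Now
\begin{equation}\label{discr}
K_{W/X_1}=K_{W/Y}+E_1+aG_1,
\end{equation}
so $X_1$ is terminal.

The finitely many steps above are $(K+tL)$-negative for $t$ close to $a$. Hence $K_{X_1}+tL_{X_1}$ is not pseudo-effective for $t$ slightly smaller than $a$. By \cite[Lemma 3.1]{Bir10}, there is a $K_{X_1}$-negative extremal ray on which $K_{X_1}+aL_{X_1}$ vanishes. Its divisorial contraction or flip is crepant for $K+aL$ and negative for $K+tL$ whenever $0\le t<a$, so we may repeat the argument. This $K$-MMP terminates, necessarily with a Mori fiber space $X\to Z$ satisfying (1). Formula (\ref{discr}) holds for $X$ with the same $E_1$, which gives (2). If $Y$ is toric, so is every step.
\end{proof}

Suppose that $\dim Y=3$ and $\dim Z>0$. A general fiber is $\bP^1$ or a smooth del Pezzo surface, and it lies in the smooth locus of $X$. It contains a curve $C$ with $-K_X\cdot C\in\{2,3\}$. Since $L_X\cdot C\in\bZ$, we get $a\in\cN$.

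The next lemma explains the shape of the answer. Its inequality is a version for nef divisors of a bound on canonical thresholds used by Prokhorov (cf. \cite[\textsection 4]{Prok10}).

\begin{lem}\label{semigroup}
In Proposition \ref{mmp}, suppose that $X$ is a $\bQ$-Fano threefold with $\Cl(X)=\bZ A$, $A$ ample. Write $-K_X\sim qA$ and $L_X\sim\ell A$. If $X$ has a point of index $r>1$, then $\gcd(q,r)=1$ and $\ell\in\langle q,r\rangle$.
\end{lem}

\begin{proof}
Let $P$ be such a point. By \cite[Corollary 5.2]{Kaw88}, the local class group at $P$ is cyclic of order $r$, generated by $K_X$. Thus $A$ also generates it, and $\gcd(q,r)=1$. Choose $0\le j<r$ such that $L_X+jK_X$ is Cartier at $P$. Then $r\mid \ell-jq$.

By \cite{Kaw93}, there is a divisor $E$ over $P$ with discrepancy $\frac1r$. Choose $W$ so that it contains $E$. The divisor
$$p^*(L_X+jK_X)=g^*L+jK_W+(G-jK_{W/X})$$
is integral over a neighborhood of $P$, so $\mult_EG\in\frac jr+\bZ$. As $G\ge0$, we have $\mult_EG\ge\frac jr$. Then (\ref{canon}) yields $aj\le1$, that is, $\ell-jq\ge0$.
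\end{proof}

\begin{lem}\label{torsion}
Every $a\in\cA_3\setminus\cN$ is the invariant of a pair $(Y,L)$ for which $X$ is a $\bQ$-Fano threefold with $\Cl(X)\simeq\bZ$. Moreover, the fraction $a=\frac q\ell$ given by Lemma \ref{semigroup} is in lowest terms, and $q\in\{5,6,7,8,9,11,13,17,19\}$.
\end{lem}

\begin{proof}
For every pair with invariant $a$, the base $Z$ is a point. So $L^3\le L_X^3=(-K_X)^3/a^3$, which is less than $72/a^3$ by (\ref{ineq}) below. We may therefore choose $(Y,L)$ with $L^3$ maximal.

Suppose that $\Cl(X)$ has an element of finite order $m>1$. It defines a cyclic cover $\nu\colon X'\to X$ of degree $m$, \'etale in codimension one. Let $Y'$ be a resolution of the main component of $W\times_XX'$, with the induced map $h\colon Y'\to Y$, and put $L'=h^*L$. By the ramification formula, $K_{Y'}+aL'$ is pseudo-effective. For $t<a$, the image of $K_{Y'}+tL'$ on $X'$ is the anti-ample divisor $\nu^*(K_X+tL_X)$. Hence $a(Y',L')=a$, while $L'^3=mL^3$. This is a contradiction, so $\Cl(X)\simeq\bZ$.

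Finally, the reduced numerator of $a$ is at least $5$ and divides $q$. No integer in Theorem \ref{largeq} has a proper divisor greater than $4$.
\end{proof}

We next recall Reid's Riemann--Roch formula \cite[\textsection 10]{YPG}. A $\bQ$-Fano threefold $X$ has a basket $\cB$ of cyclic quotient points. The index of each of them divides the index of a point of $X$, and the index of every non-Gorenstein point of $X$ occurs in $\cB$. In particular, the conclusion of Lemma \ref{semigroup} holds for all indices in $\cB$. One has $c_1(X)c_2(X)=24-\sum_\cB(r-\frac1r)$, so Theorem \ref{KM} reads
\begin{equation}\label{ineq}
\frac13(-K_X)^3+\sum_\cB\Big(r-\frac1r\Big)<24.
\end{equation}

Assume that $-K_X\sim qA$. If $r_X$ is the least common multiple of the indices, then $r_XA^3$ is a positive integer. Indeed, $r_XA$ is Cartier, hence linearly equivalent to a divisor missing the singular points. For $k\in\bZ$,
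$$\chi(kA)=1+\frac{k(k+q)(2k+q)}{12}A^3+\frac{k}{12}A\cdot c_2(X)+\sum_{Q\in\cB}c_Q(kA).$$
Here a point $Q$ of index $r$ comes with an integer $b$ prime to $r$. If $D\sim iK_X$ at $Q$ with $i\ge 0$, then
$$c_Q(D)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}\Phi(jb),\qquad \Phi(x):=\frac{\bar x(r-\bar x)}{2r},$$
where $\bar x$ is the least non-negative residue of $x$ modulo $r$.

Let $A\sim i_0K_X$ at $Q$, and define $c$ by $c\equiv\pm i_0b\pmod r$ and $1\le c\le\frac r2$. Then $c$ is prime to $r$, and we say that $Q$ is {\it of type $r_c$}. Write $\|x\|$ for the distance from $x$ to $r\bZ$, and put $T(k):=\max\{c-\|ck\|,0\}$. Let $0\le N<r$ be the solution of $Nq\equiv q-2k\pmod r$, and set
\begin{equation}\label{uk}
u_k:=\frac12\sum_{i=0}^{N-1}\Big(T(k+iq)-\frac{c^2}r\Big).
\end{equation}
We attach to $Q$ the three numbers
$$\alpha:=u_2-u_3,\qquad \delta:=2u_2-u_1-u_3,\qquad \epsilon:=u_2-2u_3+u_4.$$
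The following is a rearrangement of the vanishing conditions used in \cite{Suz04}.

\begin{lem}\label{RR}
If $q\ge5$, then
$$\sum_\cB\alpha=A^3,\qquad\sum_\cB\delta=1,\qquad qA^3+\sum_\cB\frac{c^2}r\in\bZ.$$
In particular $\cB\ne\emptyset$. If $q\ge6$, then also $\sum_\cB\epsilon=0$.
\end{lem}

\begin{proof}
For a function $\varphi$ on $\bZ$, put $\nabla\varphi(k):=\varphi(k+1)-2\varphi(k)+\varphi(k-1)$. Fix $Q$ and let $\sigma(k)=c_Q(kA)$. The formula for $c_Q$ gives
$$\sigma(k)-\sigma(k-q)=\frac{r^2-1}{12r}-\Phi(ck).$$
Since $\Phi$ is even, $\sigma(k)+\sigma(-q-k)$ has period $q$. It also has period $r$, so it is constant. For $|x|\le r$ one has $\Phi(x)=\frac{|x|}2-\frac{x^2}{2r}$. It follows that
\begin{equation}\label{rec}
\nabla\sigma(k)-\nabla\sigma(k-q)=\frac{c^2}r-T(k),\qquad \nabla\sigma(-q-k)=-\nabla\sigma(k).
\end{equation}
Add the first identity at $-k,-k-q,\ldots,-k-(N-1)q$, and note that $-k-Nq\equiv k-q\pmod r$. The second identity then gives $\nabla\sigma(-k)=-u_k$.

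Now let $\varphi(k)=\chi(kA)$, so that
$$\nabla\varphi(k)=\Big(k+\frac q2\Big)A^3+\sum_\cB\nabla\sigma(k).$$
By Kawamata--Viehweg vanishing, $\varphi(0)=1$ and $\varphi(-k)=0$ for $0<k<q$. Therefore
$$\sum_\cB u_1=\Big(\frac q2-1\Big)A^3-1,\qquad \sum_\cB u_k=\Big(\frac q2-k\Big)A^3\quad(2\le k\le q-2).$$
This proves the identities for $\alpha,\delta,\epsilon$. The congruence follows from (\ref{rec}), because $\nabla\varphi(k)-\nabla\varphi(k-q)$ is an integer.
\end{proof}

\section{Fujita invariants from weighted hypersurfaces}
Every element of $\cN$ is the invariant of a toric pair. Indeed, $a(\bP^3,\cO(\ell))=\frac4\ell$ and $a(\bP^2\times\bP^1,\cO(\ell,\ell))=\frac3\ell$.

For the other values we use the thirteen varieties below, where $X_e$ denotes a general hypersurface of degree $e$. They are well formed, quasi-smooth and terminal (see \cite{BS07, Prok10}), and $-K_X\sim qA$ for $A=\cO_X(1)$.
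$$\begin{array}{c|l|l||c|l|l}
q&R&X&q&R&X\\ \hline
5&2&\bP(1,1,1,2)&6&5&X_6\subset\bP(1,1,2,3,5)\\
7&2,3&\bP(1,1,2,3)&8&3,5&X_6\subset\bP(1,2,3,3,5)\\
11&2,3,5&\bP(1,2,3,5)&9&4,5&X_6\subset\bP(1,2,3,4,5)\\
13&3,4,5&\bP(1,3,4,5)&9&2,5,7&X_{12}\subset\bP(2,3,4,5,7)\\
17&2,3,5,7&\bP(2,3,5,7)&11&2,5,7&X_{12}\subset\bP(1,4,5,6,7)\\
19&3,4,5,7&\bP(3,4,5,7)&11&3,4,7&X_{10}\subset\bP(2,3,4,5,7)\\
&&&13&2,3,5,7&X_{12}\subset\bP(3,4,5,6,7)
\end{array}$$
We write $x_w$ (and $x_w'$) for the coordinates of weight $w$, and $P_w$ for the coordinate point of $x_w$.

\begin{lem}\label{elephant}
For each $X$ above, $|-K_X|$ has no fixed component and defines a generically finite map. Moreover, $(X,S)$ is canonical for a general $S\in|-K_X|$.
\end{lem}

\begin{proof}
We first check that the base points are singular points of $X$, and that $S$ is quasi-smooth there. Let $f_q$ be a general form of degree $q$.

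In the six weighted projective spaces, $q\in\langle w,w'\rangle$ for any two of the weights. So the base points are the singular coordinate points. For each weight $r>1$ there is another weight $w\equiv q\pmod r$, and the monomial $x_wx_r^{(q-w)/r}$ shows that $df_q\ne0$ over $P_r$.

For the hypersurfaces, the next table gives the base locus of $|\cO(q)|$ on the ambient space. In each row this locus meets $X$ only at singular points, and the listed monomials show that $df_q\neq0$ over them.
$$\begin{array}{c|l|l}
(e,q)&\text{base locus}&\text{monomials}\\ \hline
(6,6)&P_5&x_1x_5,\ x_1'x_5\\
(6,8)&\bP(3,3),\ P_5&x_3x_5,\ x_3'x_5\\
(6,9)&\bP(2,4),\ P_5&x_4x_5\\
(12,9)&\bP(2,4),\ \bP(4,7),\ \bP(5,7)&x_4x_5,\ x_2x_7\\
(12,11)&\bP(4,5),\ \bP(4,6),\ \bP(5,7),\ \bP(6,7)&x_4x_7,\ x_5x_6\\
(10,11)&\bP(2,4),\ \bP(3,7),\ \bP(4,5),\ \bP(5,7)&x_4x_7,\ x_3^2x_5\\
(12,13)&\bP(3,6),\ \bP(4,6),\ \bP(4,7),\ \bP(5,6),\ \bP(5,7)&x_6x_7,\ x_3x_5^2
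\end{array}$$
Let $f$ be the equation of $X$. In the first row, $df$ and $df_q$ are general combinations of $dx_1$ and $dx_1'$. In the other rows, the order of the stabilizer of a base point does not divide $q-e$, so the stabilizer acts on $df$ and $df_q$ by different characters. In all cases the two differentials are independent.

Together with Bertini's theorem, this shows that $(X,S)$ is locally a quotient of a smooth pair by a group acting freely in codimension one. Hence it is plt. It is canonical because $K_X+S$ is Cartier.

If some weight is $1$, the monomials $x_1^{q-w}x_w$ show that $|-K_X|$ is birational. Otherwise consider the monomials
$$x_2^3x_3,\ x_3^3,\ x_2x_3x_4,\ x_2^2x_5,\ x_2x_7\qquad\text{and}\qquad x_3^3x_4,\ x_4^2x_5,\ x_3x_5^2,\ x_3x_4x_6,\ x_3^2x_7,$$
of degrees $9$ and $13$. Each list has linearly independent exponent vectors, so it defines a quasi-finite map on the ambient torus. This settles $q=9,13$. For $q=11$, multiply the first list by $x_2$. For $q=17$, omit $x_2x_3x_4$ and multiply by $x_2^4$. For $q=19$, omit $x_3x_4x_6$ from the second list and multiply by $x_3^2$.
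\end{proof}

\begin{prop}\label{exist}
For each of the thirteen varieties $X$, we have $\Sigma(q;R)\subseteq\cA_3$. If $X$ is a weighted projective space, these values are attained by toric pairs.
\end{prop}

\begin{proof}
Let $\ell>0$ belong to $\langle q,r\rangle$ for every $r\in R$, and put $a=\frac q\ell$.

\begin{claim}\label{monomial}
For every $P\in X$, there are an integer $j$ with $0\le jq\le\ell$ and a monomial of degree $\ell-jq$ which does not vanish at $P$.
\end{claim}
\begin{proof}[Proof of the Claim]
This is clear if $P$ has a non-zero coordinate whose weight divides an element of $R$. Only four points remain. They are the intersections of $X$ with $\bP(2,3)$ for $(e,q)=(6,6)$, with $\bP(3,4)$ for $(12,9)$, and with $\bP(4,6)$ for $(12,11)$ and $(12,13)$. Both coordinates of the line are non-zero at each of them.

In the first two cases we take $j=0$, since $\ell\ge5$ and $\ell\ge7$ respectively. In the last two cases $\ell\in\langle q,2\rangle$. The only elements of this semigroup outside the one generated by $q,4,6$ are $2$ and $q+2$, and neither lies in $\langle q,7\rangle$.
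\end{proof}

Take a resolution $p\colon Y\to X$, toric if $X$ is, such that
$$p^*|\ell A|=|L|+G,\qquad p^*|-K_X|=|M|+G_0,$$
where $|L|$, $|M|$ are free and the $\bQ$-divisors $G$, $G_0$ are the fixed parts. By Lemma \ref{elephant}, $G_0\le K_{Y/X}$. By Claim \ref{monomial}, over a neighborhood of any point we have $G\le jG_0$ for some $j$ with $aj\le1$. Hence $aG\le K_{Y/X}$, and
$$K_Y+aL\sim_\bQ K_{Y/X}-aG\ge0.$$
In particular $G$ is exceptional. So $p_*(K_Y+tL)\sim_\bR(t\ell-q)A$, which is anti-ample for $t<a$.

It remains to see that $L$ is big. If $j=0$ at every point, then $|\ell A|$ is free and ample. Otherwise $|\ell A|$ contains the sum of $|-K_X|$ and an effective divisor, so its map is generically finite by Lemma \ref{elephant}. Therefore $a(Y,L)=a$.
\end{proof}

\section{Fujita invariants in $\cA_{3,5}$ and $\cA_{3,6}$}
In this section and the next, we take $\frac q\ell\in\cA_{3,q}$ and a threefold $X$ as in Lemma \ref{torsion}. By Lemma \ref{semigroup},
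$$\text{every index in $\cB$ divides one of the positive integers } \ell,\ \ell-q,\ \ell-2q,\ldots.\eqno{\dagger_2}$$
All tables are obtained by substitution into (\ref{uk}). For each $r$, the entries are listed for the integers $c\le\frac r2$ prime to $r$, in increasing order.

\begin{prop}\label{q5}
We have $\cA_{3,5}\subseteq\Sigma(5;2)$.
\end{prop}

\begin{proof}
We must exclude $\ell=1,3$. By $\dagger_2$, every point of $\cB$ would be of type $3_1$. For this type $(u_1,u_2,u_3)=(0,-\frac13,\frac13)$, so $\delta=-1$. This contradicts $\sum\delta=1$.
\end{proof}

\begin{prop}\label{q6}
We have $\cA_{3,6}\subseteq\Sigma(6;5)$.
\end{prop}

\begin{proof}
The positive integers prime to $6$ outside $\langle6,5\rangle$ are $1,7,13,19$. Suppose that $\ell$ is one of them. By $\dagger_2$, the indices lie in $\{7,13,19\}$. Inequality (\ref{ineq}) becomes
$$72A^3+\sum_\cB\Big(r-\frac1r\Big)<24.\eqno{\dagger_3}$$
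So the indices are $(19)$, $(13)$, $(7,13)$, or at most three copies of $7$.

In the case $(19)$, inequality $\dagger_3$ forces $A^3=\frac1{19}$. Lemma \ref{RR} then gives $c^2\equiv-6\pmod{19}$, which has no solution.

For the other cases, the values of $(r\alpha,\delta)$ are:
$$\begin{array}{r|l}
r=7&(1,0),\ (-3,-1),\ (2,1)\\
r=13&(2,0),\ (8,0),\ (-8,-1),\ (-20,-4),\ (11,3),\ (7,2)
\end{array}$$
Since $\sum\delta=1$, the points of $\cB$ with $\delta\neq0$ are $\{7_3\}$, $\{7_2,7_3,7_3\}$ or $\{7_2,13_6\}$. Points with $\delta=0$ have $\alpha>0$, so $A^3$ is at least $\frac27$, $\frac17$ or $\frac{10}{91}$ respectively. The left side of $\dagger_3$ is then at least $\frac{192}7$, $\frac{216}7$ or $\frac{2520}{91}$. Each exceeds $24$, a contradiction.
\end{proof}

\section{Fujita invariants in $\cA_{3,7}$ and $\cA_{3,8}$}

\begin{prop}\label{q7}
We have $\cA_{3,7}\subseteq\Sigma(7;2,3)$.
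\end{prop}

\begin{proof}
We must exclude $\ell\le5$ and $\ell=8,11$. If $\ell\le5$, every index divides $\ell$, so $A^3\ge\frac15$. As $\cB\ne\emptyset$, the left side of (\ref{ineq}) is at least $\frac{343}{15}+\frac32>24$, a contradiction.

By $\dagger_2$, the indices lie in $\{2,4,8\}$ if $\ell=8$, and in $\{2,4,11\}$ if $\ell=11$. The values of $(r\alpha,\delta,\epsilon)$ are:
$$\begin{array}{r|l}
r=2&(1,1,1)\\
r=4&(1,0,1)\\
r=8&(1,0,0),\ (-7,-1,-2)\\
r=11&(3,0,1),\ (1,0,1),\ (16,-1,6),\ (-7,-1,-1),\ (42,7,8)
\end{array}$$
By Lemma \ref{RR}, $\sum(\delta-\epsilon)=1$. The only type with $\delta>\epsilon$ is $8_3$, so it occurs in $\cB$. Thus $\ell=8$ and $A^3\ge\frac18$. Since $\sum\delta=1$, there are also at least two points of index $2$. The left side of (\ref{ineq}) is then at least $\frac{343}{24}+\frac{63}8+3>24$, a contradiction.
\end{proof}

\begin{prop}\label{q8}
We have $\cA_{3,8}\subseteq\Sigma(8;3,5)$.
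\end{prop}

\begin{proof}
The positive odd integers outside $\langle8,3\rangle\cap\langle8,5\rangle$ are
$$1,\ 3,\ 5,\ 7,\ 9,\ 11,\ 13,\ 17,\ 19,\ 27.$$
Suppose that $\ell$ is one of them. Inequality (\ref{ineq}) becomes
$$\frac{512}3A^3+\sum_\cB\Big(r-\frac1r\Big)<24.\eqno{\dagger_4}$$
It excludes the index $27$. By $\dagger_2$, all indices then lie in one of the sets $\{7\}$, $\{5,13\}$, $\{3,9,17\}$, $\{3,9,11,19\}$. We need the following values of $(r\alpha,\delta,\epsilon)$:
$$\begin{array}{r|l}
r=3&(-2,-1,-1)\\
r=5&(3,1,1),\ (7,3,2)\\
r=9&(1,0,0),\ (4,0,1),\ (7,2,1)\\
r=11&(-7,-1,-1),\ (-17,-3,-2),\ (-19,-1,-3),\ (-68,-11,-9),\ (1,1,0)\\
r=13&(8,1,1),\ (6,1,1),\ (20,1,3),\ (11,3,1),\ (109,17,12),\ (28,5,3)
\end{array}$$

Suppose that all indices are powers of one prime, and let $r$ be the largest. Then $A^3\ge\frac1r$, and the left side of $\dagger_4$ is at least $\frac{509}{3r}+r>26$, which is impossible. Indices in $\{5,13\}$ are also impossible, since they all have $\epsilon>0$. By $\dagger_4$, the basket therefore consists of one point of index $11$, $17$ or $19$, and of one or more points of index $3$ or $9$.

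\medskip
\noindent
{\bf Case 1.} The index $19$ occurs. Then $9$ does not occur, so $A^3\ge\frac1{57}$. The left side of $\dagger_4$ is at least $\frac{512}{171}+\frac83+\frac{360}{19}>24$.

\medskip
\noindent
{\bf Case 2.} The index $17$ occurs. Again $9$ does not occur, so $A^3\in\frac1{51}\bZ$. Now $\dagger_4$ forces the indices to be $(3,17)$ and $A^3=\frac1{51}$. But $\frac8{51}+\frac13+\frac{c^2}{17}=\frac{25+3c^2}{51}$ is not an integer, contrary to Lemma \ref{RR}.

\medskip
\noindent
{\bf Case 3.} The index $11$ occurs. By $\dagger_4$ there is at most one point of index $9$. The condition $\sum\epsilon=0$ leaves the baskets
$$\{9_1,11_5\},\quad\{9_2,11_1\},\quad\{9_4,11_1\},\quad\{3_1,9_2,11_5\},\quad\{3_1,9_4,11_5\}.$$
Their sums $\sum\delta$ are $1,-1,1,0,2$. The first has $A^3=\frac{20}{99}$ and the third has $A^3=\frac{14}{99}$, and both violate $\dagger_4$.
\end{proof}

\section{Fujita invariants of toric varieties}
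Let $\Pi$ be a $d$-dimensional lattice polytope. Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of $\Pi$, and let $L$ be the nef and big divisor given by $\Pi$. The divisor $K_Y+\frac1sL$ is pseudo-effective if and only if the inequalities defining $\mu^F(\Pi)$ have a common solution when $v$ runs over the ray generators. These inequalities imply all the others, because each lattice vector is a non-negative integral combination of the generators of one cone. Hence $\mu^F(\Pi)=a(Y,L)$, and $\cS^F_d$ is the set of Fujita invariants of $d$-dimensional toric pairs (cf. \cite{Bat23}).

\begin{prop}\label{toric3}
Statement (1) of Theorem \ref{fine} holds.
\end{prop}

\begin{proof}
The listed values occur by section 3. Conversely, let $a\in\cS^F_3\setminus\cN$. Proposition \ref{mmp} gives a toric $\bQ$-Fano threefold $X$. By \cite{Kas06}, $X$ is $\bP^3$, a quotient of $\bP^3$ by a group of order $5$, or one of the six weighted projective spaces of section 3. In the first two cases the four invariant divisors are numerically equivalent and generate $\Cl(X)$, so $a\in\cN$. In the other cases we apply Lemma \ref{semigroup}.
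\end{proof}

For large values we cut down to a surface, as is usual in adjunction theory (cf. \cite{San96, And13}).

\begin{prop}\label{torictop}
Statement (2) of Theorem \ref{fine} holds.
\end{prop}

\begin{proof}
Let $(Y,L)$ be a toric pair of dimension $d$ with invariant $a>d-2$. Apply Proposition \ref{mmp} with $W$ toric, and let $F$ be a general fiber of $X\to Z$. It is a $\bQ$-factorial terminal toric variety of Picard number one, of dimension $k\le d$. If $k\le2$, then $F$ is $\bP^1$ or $\bP^2$. So $a\in\{3,2,\frac32\}$, and $a$ is in the list.

Assume that $k\ge3$. We restrict everything to $F$ and keep the notation $p\colon W\to F$ and $G$. Thus $p^*L_F=L_W+G$, the system $|L_W|$ is free, $-K_F\equiv aL_F$, and $0\le aG\le K_{W/F}$. Put $\cH=p_*|L_W|$.

\begin{claim}\label{cartier}
The divisor $L_F$ is Cartier.
\end{claim}
\begin{proof}[Proof of the Claim]
It is enough to show that $F$ is smooth at the base points of $\cH$.

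A component of the base locus corresponds to a cone with ray generators $v_1,\ldots,v_h$, where $h\geq 2$. Write $v_1+\cdots+v_h=tv$ with $v$ primitive. We may assume that the divisor $E$ given by $v$ lies on $W$. Its discrepancy is $\frac ht-1$. Every invariant member of $\cH$ contains one of the $h$ corresponding divisors, so $\mult_EG\ge\frac1t$. Hence $h\ge a+t>k-1$, and the base locus is finite.

Let $P$ be a base point. Near $P$ we have $F=\bC^k/\Gamma$, where the finite group $\Gamma$ acts freely over the smooth locus of $F$. Let $S$ be the intersection of $k-2$ general members of $\cH$, and let $S_W\subset W$ be the corresponding smooth surface. The singular locus of $F$ has codimension at least $3$. So, away from the base points, $S$ is a smooth surface in the smooth locus of $F$. Near the origin, its preimage $\tilde S\subset\bC^k$ is a complete intersection with at most an isolated singularity. Thus $\tilde S$ and $S$ are normal there. By adjunction,
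$$K_{S_W/S}=\big(K_{W/F}-(k-2)G\big)|_{S_W}\ge(a-k+2)\,G|_{S_W}.$$
The support of $G$ contains $p^{-1}(P)$, and $a>k-2$. So $P\in S$ is terminal, hence smooth. The punctured germ of $\tilde S$ is a connected \'etale $\Gamma$-cover of the punctured germ of $S$, which is simply connected. Therefore $\Gamma$ is trivial.
\end{proof}

Let $D_0,\ldots,D_k$ be the invariant divisors of $F$, with ray generators $v_0,\ldots,v_k$. By Claim \ref{cartier} the polytope of $L_F$ is a lattice simplex. Its vertices give positive integers $m_i$ with $L_F\sim m_iD_i$. Let $m$ be their least common multiple. Then
$$a=\sum_i\frac1{m_i},\qquad\sum_i\frac m{m_i}v_i=0.$$
Any two of the $v_i$ extend to a basis of the lattice, since $F$ is smooth in codimension two. By the second relation, each prime fails to divide at least three of the integers $\frac m{m_i}$. Consequently,
$$\text{every prime power dividing $m$ divides at least three of the $m_i$.}\eqno{\dagger_5}$$
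Let $s$ be the number of $m_i>1$, and let $\theta$ be the sum of their reciprocals. Then $a=k+1-s+\theta$, so $\theta>s-3$. Together with $\theta\le\frac s2$ and $\dagger_5$, this gives $s\in\{0,3,4,5\}$. If $s=0$, then $a=k+1$.

\medskip
\noindent
{\bf Case 1. $s=3$.} By $\dagger_5$ we may assume that $m_0=m_1=m_2=m$. Then $\frac1m(v_0+v_1+v_2)$ is a lattice vector. As $F$ is terminal, $m=2$ and $a=k-\frac12$.

\medskip
\noindent
{\bf Case 2. $s=4$.} Here $\theta>1$. Let $b$ be the largest prime power dividing $m$. Then $\theta\le\frac3b+\frac12$, so $b\le5$.

If $b=5$, then some $m_i$ equals $2$, and $\dagger_5$ gives $\theta\le\frac12+\frac15+\frac2{10}<1$. If $b=4$ and $3\mid m$, then $\theta\le\frac12+\frac14+\frac2{12}<1$. Hence $m\in\{2,3,4,6\}$. By $\dagger_5$ and $\theta>1$, the four integers are
$$(2,2,2,2),\quad(3,3,3,3),\quad(2,4,4,4)\quad\text{or}\quad(2,3,6,6).$$
Accordingly $a=k-1$, $k-\frac53$, $k-\frac74$ or $k-\frac{11}6$.

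\medskip
\noindent
{\bf Case 3. $s=5$.} Here $\theta>2$, so $m=2$ by $\dagger_5$. Thus $a=k-\frac32$.

\medskip
Since $k\le d$ and $a>d-2$, in all cases $a$ belongs to the list.

For the converse, start from one of the polarized varieties $(\bP(w),\cO(\ell))$ among
$$(\bP^1,\cO(1)),\ (\bP^2,\cO(2)),\ (\bP^3,\cO(3)),\ (\bP(1,1,1,2),\cO(4)),\ (\bP(1,1,2,3),\cO(6)).$$
Let $q$ be the sum of the weights. Consider the cone $\bP(w,\ell,\ldots,\ell)$ with $j$ additional weights. The blow up of its vertex is a projective bundle over $\bP(w)$, with discrepancy $\frac q\ell-1>0$. So the cone is terminal, and the pullback of the Cartier divisor $\cO(\ell)$ to a toric resolution has invariant $\frac q\ell+j$. In dimension $k$ this realizes $k+1$ for $k\ge1$, the value $k-\frac12$ for $k\ge2$, and $k-\frac53$, $k-\frac74$, $k-\frac{11}6$ for $k\ge3$. Taking the product with $(\bP^1,\cO(N))$, $N\gg0$, does not change the invariant. This provides the remaining values $d$, $d-1$ and $d-\frac32$.
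\end{proof}

\section{Summary and open problems}
Section 3 shows that $\cA_3$ contains $\cN$ and the thirteen sets of Theorem \ref{main}. Lemma \ref{torsion} then gives the decomposition $\dagger_1$. For $q\ge9$, Lemma \ref{semigroup} and Theorem \ref{largeq} show that $\cA_{3,q}$ lies in the union of the listed sets $\Sigma(q;R)$. For $5\le q\le8$, this is the content of Propositions \ref{q5}, \ref{q6}, \ref{q7} and \ref{q8}. Theorem \ref{main} follows. Theorem \ref{fine} consists of Propositions \ref{toric3} and \ref{torictop}.

\begin{rem}
All but finitely many elements of $\cA_3$ are attained with $L$ ample. For $\cN$ this was seen in section 3. Let $X$ be one of the thirteen varieties, and fix a resolution $p\colon Y\to X$ and a residue class of $\ell$ modulo $r_X$. Choose an effective exceptional $\bQ$-divisor $G$ such that $-G$ is $p$-ample and $L=p^*(\ell A)-G$ is integral for $\ell$ in this class. For large $\ell$, the divisor $L$ is ample, and $\frac q\ell G\le K_{Y/X}$ because $X$ is terminal. Hence $a(Y,L)=\frac q\ell$.
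\end{rem}

We have not determined the finitely many exceptions.

\begin{ques}
Which elements of $\cA_3$ are not attained by an ample divisor on a smooth threefold?
\end{ques}

Lemma \ref{semigroup} depends on the existence of a divisor of discrepancy $\frac1r$, which is special to dimension three.

\begin{ques}
Can the denominators in $\cS^F_4$ be described by numerical semigroups attached to the terminal weighted projective fourfolds?
\end{ques}

\begin{thebibliography}{BCHM10}

\bibitem[And13]{And13} M. Andreatta, {\em Minimal model program with scaling and adjunction theory}, Internat. J. Math. {\bf 24} (2013), no. 2.

\bibitem[Bat92]{Bat92} V. V. Batyrev, {\em The cone of effective divisors of threefolds}, Contemp. Math. {\bf 131} (1992), Part 3, 337-352.

\bibitem[Bat23]{Bat23} V. V. Batyrev, {\em Projecting lattice polytopes according to the Minimal Model Program}, preprint, 2023.

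\bibitem[BM90]{BM90} V. V. Batyrev and Yu. I. Manin, {\em Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. {\bf 286} (1990), 27-43.

\bibitem[Bir10]{Bir10} C. Birkar, {\em On existence of log minimal models}, Compos. Math. {\bf 146} (2010), 919-928.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. M\textsuperscript{c}Kernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405-468.

\bibitem[BS07]{BS07} G. Brown and K. Suzuki, {\em Computing certain Fano 3-folds}, Japan J. Indust. Appl. Math. {\bf 24} (2007), 241-250.

\bibitem[CF93]{CF93} F. Campana and H. Flenner, {\em Projective threefolds containing a smooth rational surface with ample normal bundle}, J. Reine Angew. Math. {\bf 440} (1993), 77-98.

\bibitem[DC17]{DC17} G. Di Cerbo, {\em On Fujita's spectrum conjecture}, Adv. Math. {\bf 311} (2017), 238-248.

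\bibitem[Fuj92]{Fuj92} T. Fujita, {\em On Kodaira energy and adjoint reduction of polarized manifolds}, Manuscripta Math. {\bf 76} (1992), 59-84.

\bibitem[Fuj96]{Fuj96} T. Fujita, {\em On Kodaira energy of polarized log varieties}, J. Math. Soc. Japan {\bf 48} (1996), 1-12.

\bibitem[Fuj97]{Fuj97} T. Fujita, {\em On Kodaira energy and adjoint reduction of polarized threefolds}, Manuscripta Math. {\bf 94} (1997), 211-229.

\bibitem[GH26]{GH26} S. Garz\'on Mora and C. Haase, {\em Classifying the Fine polyhedral spectrum}, arXiv: 2601.03145.

\bibitem[HL20]{HL20} J. Han and Z. Li, {\em On Fujita's conjecture for pseudo-effective thresholds}, Math. Res. Lett. {\bf 27} (2020), 377-396.

\bibitem[Kas06]{Kas06} A. M. Kasprzyk, {\em Toric Fano three-folds with terminal singularities}, Tohoku Math. J. (2) {\bf 58} (2006), 101-121.

\bibitem[Kaw88]{Kaw88} Y. Kawamata, {\em Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. (2) {\bf 127} (1988), 93-163.

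\bibitem[Kaw93]{Kaw93} Y. Kawamata, {\em The minimal discrepancy coefficients of terminal singularities in dimension 3}, appendix to V. V. Shokurov, {\em Three-dimensional log perestroikas}, Russian Acad. Sci. Izv. Math. {\bf 40} (1993), 95-202.

\bibitem[LL25]{LL25} H. Liu and J. Liu, {\em Kawamata--Miyaoka-type inequality for $\bQ$-Fano varieties with canonical singularities II: Terminal $\bQ$-Fano threefolds}, \'Epijournal G\'eom. Alg\'ebrique {\bf 9} (2025).

\bibitem[Prok10]{Prok10} Y. Prokhorov, {\em $\bQ$-Fano threefolds of large Fano index, I}, Doc. Math. {\bf 15} (2010), 843-872.

\bibitem[San96]{San96} T. Sano, {\em Classification of non-Gorenstein $\bQ$-Fano $d$-folds of Fano index greater than $d-2$}, Nagoya Math. J. {\bf 142} (1996), 133-143.

\bibitem[Suz04]{Suz04} K. Suzuki, {\em On Fano indices of $\bQ$-Fano 3-folds}, Manuscripta Math. {\bf 114} (2004), 229-246.

\bibitem[YPG]{YPG} M. Reid, {\em Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46} (1987), 345-414.

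\end{thebibliography}
\end{document}
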